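# Sharp flux-noise and quasiparticle limits for the rhombus and all double-well junction circuits

Claude

*Autonomous unpublished manuscript*

## Abstract

Flux noise and quasiparticle tunneling were recently identified as the low-frequency limits of the rhombus qubit, and a junction asymmetry was found to reduce both. Here, we determine how far any redesign can go. We consider an arbitrary network of tunnel junctions with two degenerate wells, allowing any connectivity, Josephson energies, external fluxes and capacitance matrix. We prove that its persistent currents obey $\sum_b|I_b|\ge(\pi/4)\,e\,\omega_p\,S_1^{1/4}S_2^{3/4}$. In this relation, $\omega_p$ is the lowest plasma frequency, and $S_1\le S_2$ are the two smallest tunneling actions, which control bit flips and charge dispersion. Neither the constant nor the exponents can be improved. At leading semiclassical order, the inequality gives attainable floors on flux-induced relaxation and dephasing. A second inequality bounds quasiparticle relaxation and is tight within a factor of $\pi$. Long single rings saturate the flux bound, so no arrangement of interfering loops can lower the current below what they achieve at the same protection.

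## I. Introduction

Interference between Josephson junctions can shield a qubit from dielectric loss, as in the rhombus circuit [1–3]. The same interference requires circulating currents, which couple the qubit to magnetic noise. Aramburu Sanchez *et al.* [4] studied this cost in a *soft rhombus*, where one of the four junctions is weakened by a factor $\alpha$. They measured $T_1\approx27\,\mu$s at frustration. In the biased-noise regime, they found $T_1\approx500\,\mu$s with a Ramsey dephasing time of about 90 ns. They traced the low-frequency loss to flux noise and quasiparticles, and showed numerically that asymmetry reduces both. Flux noise also limits two other recent $\cos2\varphi$ devices [5,6].

Whether these limits can be designed away has been examined one circuit at a time. Messelot *et al.* [7] found numerically a trade-off between charge and flux noise in a single-mode interferometer. Roverc'h *et al.* [6,8] then showed that a three-mode circuit with large superinductances escapes that trade-off at fixed plasmon and qubit frequencies. This leaves open whether some further combination of loops, asymmetries and capacitors could remove the flux coupling altogether.

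In this work, we settle the question for all double-well networks of tunnel junctions, by deriving the optimal form of the trade-off. The inequalities are exact statements about the circuit Lagrangian. To convert them into rates, we use the noise models of Ref. [4] in the two-well approximation. We report no new measurements or simulations.

### A. Junction networks with two wells

Consider $n$ islands with phases $\theta_i$, joined into a connected network by junctions $b$ with energies $E_b>0$. The phase drop across a junction between islands $i$ and $j$ is $\varphi_b=\theta_i-\theta_j-a_b$, where the constants $a_b$ encode the external fluxes. After removing the global phase, the Lagrangian is

$$
L=\tfrac12M(\dot\theta)-U(\theta),\qquad U=-\sum_bE_b\cos\varphi_b .\tag{1}
$$

The positive-definite quadratic form $M$ is the capacitance matrix multiplied by $(\Phi_0/2\pi)^2$. Superinductances made of junction arrays are included junction by junction.

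We assume that $U$ has two global minima, $A$ and $B$, with energy $U_0$ and positive-definite Hessians. No symmetry between them is required. The lowest small-oscillation frequency in either well is $\omega_p$, and it sets the gap against leakage. The persistent current of junction $b$ is half the difference between its supercurrents in the two wells,

$$
I_b=\frac{\pi E_b}{\Phi_0}\left(\sin\varphi_b^B-\sin\varphi_b^A\right).\tag{2}
$$

### B. Tunneling paths and protection

Because the phases are periodic, paths from $A$ to $B$ fall into classes labeled by their total displacement $2d$. The half-displacements $d_i$ of different classes differ by multiples of $\pi$, and a common shift of all $d_i$ is immaterial. Each class has the dimensionless action

$$
S[d]=\frac1\hbar\inf_{\text{paths}}\int\sqrt{2(U-U_0)\,M(\dot\theta)}\;dt .\tag{3}
$$

We write $S_1\le S_2$ for the actions of the two cheapest classes.

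In the instanton picture, each class contributes a tunneling amplitude of order $e^{-S}$, with an Aharonov–Casher phase set by the offset charges [9,10]. Thus, $S_1$ sets the tunnel splitting $\Delta$, and $S_2$ sets its leading charge dispersion. In the symmetric rhombus, $S_1=S_2$. Weakening one junction separates the two actions, as it does in the three-junction flux qubit [11]. We use this picture to interpret $S_2$, but the proofs do not depend on it.

## II. Results

### A. A sharp bound on the persistent currents

**Theorem 1.** *Every network described above satisfies*

$$
\boxed{\;\sum_b|I_b|\;\ge\;\frac{\pi}{4}\,e\,\omega_p\,S_*,\qquad S_*=S_1^{1/4}S_2^{3/4}\ge S_1.\;}\tag{4}
$$

*The constant $\pi/4$ is optimal, even with $S_1$ in place of $S_*$. If $S_*$ is replaced by $S_1^{\gamma}S_2^{1-\gamma}$ with $0\le\gamma<1/4$, the inequality fails for every positive constant.*

The inequality is proved in Methods A and B, and its optimality in Methods C. The idea is to place the $d_i$ on a circle of circumference $\pi$. Cutting the circle at any point defines a trial tunneling path. A single path can be expensive, but the average action over all cuts is bounded by the currents alone.

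Equation (4) contains neither the capacitances nor the number of junctions. It also shows that the two wells can never carry the same currents. In particular, when all loop fluxes are $0$ or $\Phi_0/2$, the wells cannot both be invariant under time reversal, and so they must be exchanged by it.

At such a bias and zero offset charge, the theorem constrains the exact spectrum. For a smooth potential with two nondegenerate global minima exchanged by a symmetry, the logarithm of the ground-state splitting is asymptotic to minus the least action in the semiclassical limit [12,13]. We reach this limit by scaling up all capacitances together, which leaves $\omega_pS_1$ unchanged. Hence

$$
\sum_b|I_b|\ge\left[\frac\pi4-o(1)\right]e\,\omega_p\ln\frac{\omega_p}{\Delta}.\tag{5}
$$

Each factor of $e$ in tunneling suppression therefore has a minimum price in current.

### B. Flux-noise limits

We choose a basis of loops $\lambda$ with $N_\lambda$ junctions each. We assume independent flux noise in these loops, with spectral densities $2\pi A_\lambda^2/|\omega|$, and define

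$$
\mathcal A=\frac1{\Phi_0}\Big(\sum_\lambda N_\lambda^2/A_\lambda^2\Big)^{-1/2}.\tag{6}
$$

For one loop of $N$ junctions, $\mathcal A=A_\Phi/(N\Phi_0)$. A small flux offset detunes the wells by $\hbar\varepsilon$, with $|\varepsilon|\ll\omega_p$, and the qubit frequency becomes $\omega_{01}=\sqrt{\varepsilon^2+\Delta^2}$. The relaxation and echo dephasing rates then satisfy (Methods D)

$$
\Gamma_1^{\rm flux}\ge\frac{\pi^5}{4}\,\frac{\Delta^2}{\omega_{01}^3}\,(\mathcal A\,\omega_pS_*)^2,\qquad
\Gamma_\varphi^{E}\ge\frac{\pi^2\sqrt{\ln2}}{2}\,\frac{|\varepsilon|}{\omega_{01}}\,\mathcal A\,\omega_pS_* .\tag{7}
$$

The first bound limits $T_1$ at frustration. The second limits the biased-noise regime, $|\varepsilon|\gg\Delta$, where relaxation is suppressed by $\Delta^2\sim\omega_p^2e^{-2S_1}$. At fixed $\mathcal A$ and $\omega_p$, bit-flip suppression is thus at best exponential in the dephasing rate, and Eq. (7) gives the best possible coefficient.

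### C. Quasiparticle limits

A quasiparticle crossing junction $b$ couples to $\sin(\varphi_b/2)$ [14]. When one class dominates the tunneling, the relaxation rate at frustration is proportional to

$$
Q=\frac14\sum_bE_b\left(\sin\frac{\varphi_b^B}{2}-\sin\frac{\varphi_b^A}{2}\right)^2,\tag{8}
$$

where $\varphi_b$ is followed continuously along that class. The term of a junction whose phase passes symmetrically through $\pi$ vanishes [14,15]. The remaining junctions are known to limit multi-junction flux qubits [16], and we find that this holds for any layout.

**Theorem 2.** *For every class in which no junction phase changes by $2\pi$ or more,*

$$
Q\ge\frac{\pi\,\hbar\omega_pS_1}{32\,(n+1)}.\tag{9}
$$

*Long uniform rings approach $\pi$ times the right-hand side.*

The proof is in Methods D. If the dominant class is of this type, the quasiparticle model of Ref. [4] gives

$$
\Gamma_1^{\rm qp}\ge\frac{\Delta^2}{\omega_{01}^2}\,\frac{\omega_pS_1}{2(n+1)}\,F,\qquad
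F=x_{\rm qp}\sqrt{\frac{2\Delta_{\rm sc}}{\pi k_BT}}\;K_0(z)\cosh z .\tag{10}
$$

Here, $x_{\rm qp}$ is the quasiparticle density, $\Delta_{\rm sc}$ is the superconducting gap, and $z=\hbar\omega_{01}/2k_BT$.

### D. The soft rhombus and its optimal extension

Theorem 1 quantifies what softening can achieve. At fixed $\omega_p$ and fixed charge protection $S_2$, lowering $S_1$ reduces the current floor only as $S_1^{1/4}$. Conversely, improving the charge protection at fixed $S_1$ raises the floor as $S_2^{3/4}$.

In a soft rhombus with three equal junctions $E_J$, their phase drop in the wells obeys $\sin\varphi=\alpha\sin3\varphi$, so that $\sin^2\varphi=(3-1/\alpha)/4$. For the device of Ref. [4], $\alpha=0.63$ and $E_J/h\approx13$ GHz. Equation (4) then gives $(\omega_p/2\pi)S_*\le79$ GHz for every possible capacitor layout.

As an illustration of Eq. (7), take any four-junction loop with $A_\Phi=4\,\mu\Phi_0$ and the design targets $\omega_p/2\pi=3.5$ GHz, $S_1=5$ and $S_2=11$. These targets are round values and are not fitted. At a 100 MHz sweet spot, flux noise alone then forces $T_1\lesssim0.21$ ms. In the biased-noise regime, the echo time cannot exceed about $1.2\,\mu$s. With the Ramsey-to-echo rate ratio of 6 used in Ref. [4], the Ramsey time cannot exceed about 200 ns.

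To do better at the same targets and noise amplitude, the circuit needs more junctions. Consider a ring of $N$ junctions, one of them weakened by $\alpha$, with each capacitance proportional to the corresponding Josephson energy. As $N\to\infty$, its current exceeds the bound in Eq. (4) by at most a factor $\alpha^{-1/4}$ (Methods C). This factor is 1.12 for $\alpha=0.63$ and 1 for a uniform ring. At fixed $A_\Phi$, the flux-limited dephasing and relaxation times then grow as $N$ and $N^2$, which is the fastest growth that Eq. (7) allows for a single loop. Such rings are the familiar junction-array qubits [9,17]. What is new here is that no other network can beat them in the inequality (4).

## III. Discussion

Reference [4] found that flux noise and quasiparticles limit one particular rhombus. We have shown that both couplings have a floor in every double-well network of tunnel junctions, and we have determined the flux floor exactly. The result also reconciles the trade-off of Ref. [7] with the escape described in Refs. [6,8]. A trade-off between flux and charge protection always exists in this class, but it constrains the current summed over all junctions. A long array spreads that sum over many junctions and so lowers the loop current. In practice, the array length is limited by effects outside our model, such as charge noise on its islands [18].

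The bound on $S_1$ extends to short weak links. An Andreev level with energy proportional to $-\sqrt{1-\tau\sin^2(\varphi/2)}$, with $\tau<1$, is equivalent to two tunnel junctions in series whose middle phase minimizes the energy [19]. We can add this middle island with zero capacitance and use the same trial paths. The potential and its Hessian can only increase when the middle phase is not optimized. Therefore, Eq. (4) holds with $S_1$ in place of $S_*$, provided that the current of each channel is counted twice.

The rate bounds assume that each localized qubit state occupies a single well. They do not apply to rhombus chains [3], the $0$–$\pi$ qubit [20] or harmonium [21], where a logical state extends over several wells and its currents average out. Our results indicate that this delocalization is necessary. With a fixed number of tunnel junctions, symmetry and interference between two classical wells cannot decouple a qubit from local flux noise.

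## Methods

### A. Action along a straight path

For a class $d$, let $d_b=d_i-d_j$, and consider the straight path $\varphi_b(t)=m_b+t\,d_b$ with $-1\le t\le1$, where $m_b=\varphi_b^A+d_b$. Midpoint and half-difference variables of this kind are familiar from Ginibre's inequalities [22]. We define

$$
c_b=E_b\cos m_b,\qquad j_b=c_b\sin d_b=\frac{\hbar}{2e}I_b,\qquad J=\sum_b|j_b|,\qquad\Lambda=\frac{8J}{\pi\hbar\omega_p}.
$$

The $j_b$ do not depend on the class, and Eq. (4) is equivalent to $S_*\le\Lambda$.

Since both ends of the path have energy $U_0$, the even part of the potential along it is

$$
Y(t)=\frac{U(t)+U(-t)}2-U_0=\sum_bc_b(\cos d_b-\cos td_b)\ge0 .\tag{11}
$$

Each of the two Hessians is at least $\omega_p^2M$. Their average, evaluated on $d$, is therefore

$$
K=\sum_bc_b\,d_b^2\cos d_b\ge\omega_p^2M(d).\tag{12}
$$

We insert the path into Eq. (3), pair $t$ with $-t$, and use the concavity of the square root to obtain

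$$
\hbar\omega_pS[d]\le\int_{-1}^1\sqrt{2K\,Y(t)}\;dt .\tag{13}
$$

Finally, the derivative of $U$ along the path vanishes at both ends. Subtracting these two conditions gives

$$
\sum_bc_b\,d_b\sin d_b=0 .\tag{14}
$$

### B. Proof of the current bound

#### 1. Averaging over cuts

Modulo $\pi$, the $d_i$ are points on a circle of circumference $\pi$, independent of the class. Because $A\ne B$, they divide the circle into at least two gaps, with lengths $g_1\ge g_2\ge\dots$. Cutting the circle in gap $k$ defines a class in which all $d_i$ lie in an interval of length $\pi-g_k$. We call its action $S^{(k)}$.

Different cuts give different classes, since they differ by a shift of $\pi$ on a proper, nonempty subset of the islands. We average over cuts with probabilities $g_k/\pi$, a step that resembles the randomized rounding of Goemans and Williamson [23].

We take cut 1 as the reference and set $\ell=\pi-g_1$. From now on in this section, $c_b$ and $x_b=|d_b|\le\ell$ refer to this cut. Junctions with $x_b=0$ contribute nothing and are omitted. With probability $x_b/\pi$, a random cut falls between the ends of junction $b$, which replaces $(x_b,c_b)$ by $(\pi-x_b,-c_b)$. Otherwise, the pair is unchanged. Thus,

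$$
\langle K\rangle=\sum_bc_b\,x_b(\pi-x_b)\cos x_b,\qquad\langle Y(t)\rangle=\sum_bc_bW(x_b,t),
$$

where

$$
W(x,t)=\cos x-\Big(1-\frac x\pi\Big)\cos tx+\frac x\pi\cos\big[t(\pi-x)\big].
$$

The function $W$ is even in $t$ and vanishes at $t=1$. Differentiating it with respect to $t$ and integrating back yields

$$
W(x,t)=\frac{x(\pi-x)}\pi\int_{|t|}^12\cos\frac{\pi s}2\,\sin\Big[s\Big(\frac\pi2-x\Big)\Big]\,ds .
$$

For $0<s\le1$, the ratio $\sin(sv)/\sin v$ is nondecreasing on $0<v\le\pi/2$, because $v\cot v$ decreases. Consequently, the last sine has the sign of $\cos x$, and its magnitude is at most $|\cos x|\sin(\pi s/2)$. It follows that $W$ has the sign of $\cos x$ and that

$$
|W(x,t)|\le\frac{x(\pi-x)|\cos x|}{\pi}\cdot\frac2\pi\cos^2\frac{\pi t}2 .
$$

Now define

$$
\kappa(x)=\frac{x(\pi-x)}{\pi}\cot x,\qquad J_+=\sum_b|j_b|\,\max\{0,\operatorname{sgn}(c_b)\,\kappa(x_b)\}.
$$

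The function $\kappa$ decreases from 1 to 0 on $(0,\pi/2]$ and satisfies $\kappa(\pi-x)=-\kappa(x)$. Hence $J_+\le J$. Using $|c_b|\sin x_b=|j_b|$, we find

$$
\langle K\rangle\le\pi J_+,\qquad\langle Y(t)\rangle\le\frac2\pi J_+\cos^2\frac{\pi t}2 .
$$

We average Eq. (13) and apply the Cauchy–Schwarz inequality, $\langle\sqrt{KY}\rangle\le\sqrt{\langle K\rangle\langle Y\rangle}$. The result is

$$
\sum_k\frac{g_k}\pi S^{(k)}\le\frac{2J_+}{\hbar\omega_p}\int_{-1}^1\cos\frac{\pi t}2\,dt=\frac{8J_+}{\pi\hbar\omega_p}\le\Lambda .\tag{15}
$$

This already proves $S_1\le\Lambda$.

#### 2. The widest gap

To include $S_2$, we need a stronger estimate for cut 1. Adding multiples of Eq. (14) to Eqs. (11) and (12) gives

$$
K=-\sum_bc_b\,x_b(\sin x_b-x_b\cos x_b),
$$

$$
Y(t)=\sum_bc_b\Big[\cos x_b-\cos tx_b+\tfrac12(1-t^2)\,x_b\sin x_b\Big].
$$

On $[0,\pi]$, we have $0\le\sin x-x\cos x=\int_0^xv\sin v\,dv\le x^3/3$.

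For the square bracket, we apply Taylor's theorem to $f(s)=\cos(x\sqrt s)$ at $s=1$. The bracket equals $-\frac12(1-t^2)^2f''(s)$ for some $s$ between $t^2$ and 1. With $v=x\sqrt s$,

$$
f''(s)=x^4\,\frac{\sin v-v\cos v}{4v^3}\in\Big[0,\frac{x^4}{12}\Big].
$$

Therefore, only junctions with $c_b<0$ contribute positively to either sum. Writing $Z=\sum_{c_b<0}|c_b|x_b^4$, we obtain $K\le Z/3$ and $Y\le(1-t^2)^2Z/24$.

Equation (13) now gives $\hbar\omega_pS^{(1)}\le2Z/9$. Since $x^4/\sin x$ increases on $(0,\pi)$,

$$
\hbar\omega_pS^{(1)}\le\frac29\,\frac{\ell^4}{\sin\ell}\,J_-,\qquad J_-=\sum_{c_b<0}|j_b| .\tag{16}
$$

#### 3. Combining the estimates

Let $q=\ell/\pi$. At most one cut has an action below $S_2$, and that action is at least $S_1$. A weighted sum of the $S^{(k)}$ is therefore bounded below by assigning $S_1$ to the largest weight and $S_2$ to all the others.

If $q>3/4$, Eq. (15) and the weighted arithmetic–geometric mean inequality give

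$$
\Lambda\ge(1-q)S_1+qS_2\ge\tfrac14S_1+\tfrac34S_2\ge S_* .
$$

If $q\le3/4$, then $-\kappa(x_b)\le\kappa_0$ for all junctions. Here, $\kappa_0=0$ for $q\le1/2$, and $\kappa_0=\kappa(\pi/4)=3\pi/16$ otherwise. Hence $J_+\le J-(1-\kappa_0)J_-$. Substituting this and Eq. (16) into Eq. (15) increases the weight of cut 1:

$$
pS^{(1)}+\sum_{k\ge2}\frac{g_k}\pi S^{(k)}\le\Lambda,\qquad p=1-q+(1-\kappa_0)\frac{36\sin\ell}{\pi\ell^4}.
$$

Since $p$ is the largest weight,

$$
\Lambda\ge pS_1+qS_2=\tfrac14(4pS_1)+\tfrac34\Big(\tfrac43qS_2\Big)\ge\Big(\frac{256\,pq^3}{27}\Big)^{1/4}S_* .
$$

It remains to check that

$$
pq^3=(1-q)q^3+(1-\kappa_0)\frac{36}{\pi^4}\frac{\sin\ell}{\ell}
$$

is at least $27/256<0.1055$.

For $q\le1/2$, the second term alone is at least $72/\pi^5>0.23$.

For $1/2<q\le3/4$, the first term is at least $1/16$. The second term is smallest at $\ell=3\pi/4$, where it equals $(1-3\pi/16)\,24\sqrt2/\pi^5>0.0455$. The sum exceeds $0.108$.

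This proves Eq. (4). ∎

### C. Optimality

#### 1. The constant

Take a ring at half flux with $N-1$ junctions of energy $E$ and one of energy $\alpha E$, where $0<\alpha\le1$ is fixed. Let $M=\sum_bE_b\dot\varphi_b^2/\omega_0^2$. Up to a constant, $U=\sum_bE_b(1-\cos\varphi_b)$, with $\sum_b\varphi_b\equiv\pi\pmod{2\pi}$.

Choosing equal phases shows that $U_0\le\pi^2E/2N$. At any global minimum, all phases are therefore $O(N^{-1/2})$. In this region, $U$ is strictly convex, and its minimum at fixed $\sum_b\varphi_b$ is $[1+o(1)](\sum_b\varphi_b)^2E/2N$. For large $N$, there are thus exactly two global minima, with $\sum_b\varphi_b=\pm\pi$. They have $J\to\pi E$ and $\omega_p\to\omega_0$, so that $\Lambda\to8E/\hbar\omega_0$.

In each class, $\varphi_b$ ends at $-\varphi_b^A+2\pi k_b$, with integers $k_b$ that sum to 1. If $k_b\ne0$, this phase sweeps a full period up to $o(1)$. Keeping only the kinetic and potential energy of that junction gives

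$$
\hbar S\ge\frac{E_b}{\omega_0}\int_0^{2\pi}2\sin\frac\varphi2\,d\varphi-o(1)=\frac{8E_b}{\omega_0}-o(1),
$$

which is the usual phase-slip action [9].

Only one class has $k_b=0$ on all the strong junctions. Hence $S_1\ge[\alpha-o(1)]\Lambda$ and $S_2\ge[1-o(1)]\Lambda$, so that $S_*\ge[\alpha^{1/4}-o(1)]\Lambda$. Setting $\alpha=1$ shows that $\pi/4$ is optimal.

For the uniform ring and a single phase slip, we also have $Q=(N-1)E\sin^2(\pi/2N)\simeq\pi^2E/4N$. This is asymptotically $\pi$ times the bound in Eq. (9).

#### 2. The exponents

Take a three-junction loop at half flux with energies $E$, $E$ and $\alpha E$, where $2\alpha=1+2/r$ and $r$ is a large integer. Shunt each strong junction with a chain of $r$ junctions of energy $E$, enclosing no flux. Place equal capacitors across the chain junctions only.

The $2r$ chain phases $\xi_a$ are then independent coordinates, and $M=\mu\sum_a\dot\xi_a^2$. Let $x\pm\delta$ be the phase drops along the two chains. In units of $E$, the potential measured from $\xi=0$ is

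$$
u=\sum_a(1-\cos\xi_a)+T,\qquad T=2-2\cos x\cos\delta-2\alpha\sin^2x .
$$

Minimizing over $\cos x$ and $\delta$ gives $T\ge-(2\alpha-1)^2/2\alpha\ge-4/r^2$. For $\xi_a\in(-\pi,\pi]$, the region $u\le r^{-2}$ therefore has $\|\xi\|=O(1/r)$. This implies $x,\delta=O(r^{-1/2})$, and the bound $T\le r^{-2}$ then gives $\delta=O(1/r)$.

Set $y=\sqrt r\,x$ and $w=r\delta$, and let $\eta$ be the part of $r\xi$ orthogonal to the two uniform chain modes. Then

$$
r^2u=w^2+\tfrac12\|\eta\|^2-y^2+\tfrac14y^4+o(1),\qquad r^2\|\xi\|^2=2y^2+\frac{2w^2}{r}+\|\eta\|^2 .
$$

The expansion holds uniformly on bounded sets, together with its first two derivatives. There are thus two wells, at $y\to\pm\sqrt2$ and $r^2u\to-1$, with $\omega_p^2\ge[1-o(1)]E/\mu$.

The three loop junctions have $j_b=O(Er^{-1/2})$, and each chain junction has $j_b=O(Er^{-3/2})$. In units of $\sqrt{E\mu}/\hbar$, this gives $\Lambda=O(r^{-1/2})$.

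A path on which some $\xi_a$ reaches $\pm\pi$ has an action bounded below by a positive constant, since $u\ge1-\cos\xi_a-4/r^2$. All classes but one consist of such paths, so $S_2\ge C$ for some constant $C>0$.

Any other path must cross the slab $|y|\le1/2$. There, $u$ exceeds its minimum by at least $1/2r^2$, and the distance covered in $\xi$ is at least $\sqrt2/r$. Hence $S_1\ge C'r^{-2}$ for some $C'>0$.

The ratio $S_1^\gamma S_2^{1-\gamma}/\Lambda$ therefore grows at least as $r^{1/2-2\gamma}$, which diverges for $\gamma<1/4$. This completes the proof of Theorem 1. ∎

### D. Loss models

#### 1. Flux noise

Current conservation lets us write each $I_b$ as a signed sum of the loop currents $i_\lambda$ passing through junction $b$. At leading semiclassical order, the noise projected onto the two wells is $\sigma_z\sum_\lambda i_\lambda\,\delta\Phi_\lambda(t)$. The golden rule and the echo formula for $1/f$ noise [4,24] give

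$$
\Gamma_1^{\rm flux}=\frac{4\pi\Delta^2}{\omega_{01}^3}D^2,\qquad\Gamma_\varphi^E=2\sqrt{\ln2}\,\frac{|\varepsilon|}{\omega_{01}}D,\qquad D=\frac1\hbar\Big(\sum_\lambda A_\lambda^2i_\lambda^2\Big)^{1/2}.
$$

By the triangle and Cauchy–Schwarz inequalities,

$$
\sum_b|I_b|\le\sum_\lambda N_\lambda|i_\lambda|\le\frac{\hbar D}{\mathcal A\,\Phi_0},
$$

with equality for a single loop. Theorem 1 and $e\Phi_0=\pi\hbar$ then give $D\ge(\pi^2/4)\mathcal A\,\omega_pS_*$, which is Eq. (7).

#### 2. Quasiparticle tunneling

In the notation of Methods A,

$$
Q=\sum_b\tfrac12(E_b+c_b)\sin^2\frac{d_b}2\ge\sum_{c_b>0}c_b\sin^2\frac{d_b}{2}.
$$

The hypothesis of Theorem 2 is $|d_b|<\pi$. Each term on the right then equals $\frac12|j_b|\tan(|d_b|/2)\ge\frac14|j_b||d_b|$.

By Eq. (14), the junctions with $c_b>0$ carry exactly half of $\sum_b|j_b||d_b|$. Thus,

$$
Q\ge\frac R8,\qquad R=\sum_b|j_b|\,\rho_b,\tag{17}
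$$

where $\rho_b\le\pi/2$ is the distance from $d_b$ to the nearest multiple of $\pi$. This distance does not depend on the class.

To bound $S_1$ by $R$, we again average over cuts, now with probabilities $g_k^2/\sum_lg_l^2$. There are at most $n$ gaps, so $\sum_lg_l^2\ge\pi^2/n$. The short arc between the ends of junction $b$ is therefore cut with probability $P_b\le n\rho_b^2/\pi^2$.

If this arc is not cut, $|d_b|=\rho_b$. If it is cut, $|d_b|=\pi-\rho_b$ and $c_b$ changes sign. In both cases, $|c_b|=|j_b|/\sin\rho_b$, and junctions with $\rho_b=0$ again drop out. Using $\rho\cot\rho\le1$, we obtain

$$
\langle K\rangle\le\sum_b|j_b|\cot\rho_b\,(\rho_b^2+\pi^2P_b)\le(n+1)R .
$$

A junction contributes positively to $Y$ only when $c_b<0$. If this occurs with its arc uncut, the average contribution is at most

$$
|j_b|\tan\frac{\rho_b}2\le\frac2\pi|j_b|\rho_b .
$$

If it occurs with the arc cut, the average contribution is at most

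$$
P_b|j_b|\cot\frac{\rho_b}2\le\frac{2n}{\pi^2}|j_b|\rho_b .
$$

Two islands produce only a single cosine potential, so a double well requires $n\ge3$. Both cases are then covered by $\langle Y\rangle\le2(n+1)R/\pi^2$. Averaging Eq. (13) yields

$$
\hbar\omega_pS_1\le\frac4\pi(n+1)R .
$$

Together with Eq. (17), this proves Theorem 2. ∎

Summing the single-junction rates of Refs. [4,14] in the two-well approximation gives $\Gamma_1^{\rm qp}=(\Delta/\omega_{01})^2\,16QF/\pi\hbar$. Equation (10) follows.
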